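# Four-manifolds without Einstein metrics: a short proof from one energy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeBrun proved that infinitely many closed simply connected 4-manifolds satisfy the strict Hitchin–Thorpe inequality but admit no Einstein metric. We give a short, complete proof. It uses the Seiberg–Witten equations, but it neither constructs the Seiberg–Witten invariants nor quotes any theorem of gauge theory. All the nonlinear estimates come from one energy identity in the Sobolev space $W^{1,2}$.

## 1. Introduction

For $d\ge5$, let $X_d\subset\mathbb{CP}^3$ be a smooth surface of degree $d$. Let $M_d$ be its blow-up at $d(d-4)^2-1$ distinct points.

**Theorem** (LeBrun [L2]). *The closed smooth 4-manifolds $M_d$ are simply connected, satisfy $2\chi>3|\tau|$, and admit no Einstein metric. They realize infinitely many homotopy types.*

### Previous proofs

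LeBrun's proof combines a scalar curvature estimate [W, L1] with a metric-dependent choice among $2^k$ complex structures on a $k$-fold blow-up. The shortest version I know is Kotschick's [K, §1]. LeBrun later recast the estimate in terms of convex hulls of monopole classes [L4], and obtained stronger obstructions from the Weyl curvature [L3]. See [L5] for a recent survey.

All these proofs import their hardest step: the Seiberg–Witten invariant is well defined, and it is nonzero for a Kähler surface with $b^+>1$ (Witten [W]; Taubes [T] for symplectic manifolds). The standard accounts [M, N, HT] build a moduli space modulo the gauge group, prove compactness by the maximum principle and elliptic bootstrapping, and prove transversality by unique continuation. They then compute the invariant by a separate analysis of the equations and their linearization.

### What is new

The contribution is a simpler proof, which includes that hardest step.

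* One identity, (5) below, gives boundedness of solutions, their compactness, uniqueness of a model solution, and its nondegeneracy.
* Solutions are never shown to be smooth or even continuous. There is no maximum principle, bootstrapping, unique continuation, slice theorem, orientation of moduli spaces, or vortex equation.
* The contradiction comes from averaging two 2-forms. It needs no blow-up formula for invariants, polarization, choice of signs, or analysis of equality cases.

A reader who grants Witten's theorem, as the earlier proofs do, needs only §2 and §3. The remaining three sections replace that theorem.

The underlying ideas have known sources. The energy identity is classical [W, D], and Kronheimer and Mrowka derive compactness from it [KM, §§4–5]. The model perturbation is Taubes's [T], and an energy identity for it is also known (see [G]). The gauge-fixed, circle-equivariant formulation follows Bauer and Furuta [BF]. The examples and the diffeomorphism in §2 come from [L2], following Friedman and Morgan [FM]. The averaging is the simplest case of the convexity in [L4].

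### Background used

We use elementary facts about projective surfaces [BPV], linear elliptic and Hodge theory, and the spin$^c$ facts stated in §3. In dimension four, $W^{1,2}$ embeds continuously in $L^4$ (Sobolev) and compactly in $L^2$ (Rellich). Unlabelled norms are $L^2$ norms.

For an Einstein metric with scalar curvature $s$, the Gauss–Bonnet and signature formulas [Be, Ch. 6] give
$$2\chi+3\tau=\frac1{4\pi^2}\int\Big(2|W_+|^2+\frac{s^2}{24}\Big)\ \ge\ \frac1{96\pi^2}\int s^2. \tag{1}$$

Finally, we use the Sard–Smale theorem [S]: *the critical values of a smooth Fredholm map between separable Hilbert manifolds form a meagre set.*

## 2. The theorem from one proposition

A *representative* of $c\in H^2(M;\mathbb R)$ will mean a form $\gamma=\gamma_0+db$, where $\gamma_0$ is a smooth closed form in the class $c$ and $b$ is a $W^{1,2}$ one-form. By Stokes' theorem and density, its self-dual and anti-self-dual parts satisfy
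$$c^2=\int\gamma\wedge\gamma=\|\gamma^+\|^2-\|\gamma^-\|^2. \tag{2}$$

**Proposition.** *Let $M$ be a compact connected Kähler surface with $b_1=0$ and $p_g>0$. For every Riemannian metric $g$ on $M$, the class $c_1(M)$ has a representative $\gamma$ with*
$$\|\gamma^+\|_g^2\le\frac1{32\pi^2}\int s_g^2\,d\mu_g .$$

We prove this in §§3–6.

**Proof of the Theorem.** Write $X=X_d$, $M=M_d$ and $n=d(d-4)^2\ge5$. By the Lefschetz hyperplane theorem and adjunction, $X$ is simply connected and $K_X=\mathcal O(d-4)$. Hence $p_g(X)>0$ and $c_1(X)^2=n$. The blow-up $\pi:M\to X$ is also projective and simply connected with $p_g>0$, and
$$c_1(M)=\pi^*c_1(X)-\sum_{j=1}^{n-1}E_j ,$$
where the $E_j$ are dual to the exceptional spheres. Thus $2\chi+3\tau=c_1(M)^2=1$ and $2\chi-3\tau=4\chi-1>0$, so $2\chi>3|\tau|$. Since $b_2(M)\ge n$, infinitely many homotopy types occur.

Around the blown-up points choose disjoint holomorphic coordinate balls $|z|<1$, and write $z=x+iy$ with $x,y\in\mathbb R^2$. Define a diffeomorphism $\psi$ of $X$ by rotating $y$ through an angle that depends smoothly on $|z|$, equals $\pi$ near $|z|=0$, and vanishes near $|z|=1$. Outside the balls, $\psi$ is the identity.

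The map $\psi$ is isotopic to the identity and is complex conjugation near each centre. It therefore lifts to an orientation-preserving diffeomorphism $f$ of $M$ that fixes $\pi^*c_1(X)$ and reverses the orientation of every exceptional sphere. Hence
$$\tfrac12\big(c_1(M)+f^*c_1(M)\big)=\pi^*c_1(X).$$

Suppose that $g$ is an Einstein metric on $M$. By (1), $\int s^2\le96\pi^2$. The Proposition gives a representative $\gamma_1$ of $c_1(M)$ with $\|\gamma_1^+\|^2\le3$. Applying it to $(f^{-1})^*g$ and pulling back by $f$ gives a representative $\gamma_2$ of $f^*c_1(M)$ with $\|\gamma_2^+\|^2\le3$. Their average represents $\pi^*c_1(X)$, so (2) gives
$$5\le n\le\big\|\tfrac12(\gamma_1^++\gamma_2^+)\big\|^2\le3,$$
a contradiction. ∎

## 3. The equations and the energy identity

Let $M$ be as in the Proposition. Fix a Kähler metric $g_0$, scaled up so that its scalar curvature is at least $-2$.

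### Linear facts

We use the following standard facts [LM, App. D; M, Chs. 3, 7].

The canonical spin$^c$ structure has spinor bundles $S^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$ and $S^-=\Lambda^{0,1}$. For the Levi-Civita connection of $g_0$, the unit spinor $u=(1,0)$ is parallel. The Dirac operator is $\sqrt2(\bar\partial+\bar\partial^*)$, of complex index $\chi(\mathcal O_M)=1+p_g$. Also $b^+=1+2p_g\ge3$. Write the curvature of $\det S^+$ as $-i\theta$, so that $\theta/2\pi$ represents $c_1(M)$.

Put $g_t=(1-t)g_0+tg$ for $0\le t\le 1$. Let $h_t$ be the positive $g_0$-symmetric isometry $(T^*M,g_t)\to(T^*M,g_0)$. Composing Clifford multiplication with $h_t$ makes the same bundles $S^\pm$ into spinor bundles for $g_t$. We also use $h_t$ to identify the bundles $\Lambda^+$ for different $t$.

Keeping the connection on $\det S^+$ fixed, we obtain for each $g_t$ a Clifford multiplication $\rho$, a spin$^c$ connection $\nabla$, and a Dirac operator $D$. These depend smoothly on $t$, which we usually omit from the notation. Constants $C$ are independent of $t$.

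Anti-self-dual forms act trivially on $S^+$. For a real self-dual form $\eta$, the endomorphism $i\rho(\eta)$ of $S^+$ is Hermitian with eigenvalues $\pm\sqrt2|\eta|$. Define a quadratic map $q:S^+\to\Lambda^+$ by
$$2\langle\eta,q(\Phi)\rangle=\langle i\rho(\eta)\Phi,\Phi\rangle .$$
It satisfies $|q(\Phi)|^2=\frac12|\Phi|^4$.

For a real one-form $a$, put $\nabla_a=\nabla-ia$ and $D_a=D-i\rho(a)$. The integrated Lichnerowicz formula is
$$\|D_a\Phi\|^2=\|\nabla_a\Phi\|^2+\int\Big(\frac s4|\Phi|^2-\langle\theta+2da,\,q(\Phi)\rangle\Big). \tag{3}$$
Every term is continuous on $W^{1,2}$, so (3) holds for all $a,\Phi\in W^{1,2}$.

### Reduction to the equations

To prove the Proposition, it suffices to find a $W^{1,2}$ solution, for the metric $g$, of the Seiberg–Witten equations
$$D_a\Phi=0,\qquad(\theta+2da)^+=-2q(\Phi). \tag{4}$$
Indeed, (3) then gives $\int|\Phi|^4\le-\frac14\int s|\Phi|^2$. By Cauchy–Schwarz, $\int|\Phi|^4\le\frac1{16}\int s^2$. So the representative $\gamma=(\theta+2da)/2\pi$ of $c_1(M)$ satisfies
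$$\|\gamma^+\|^2=\frac1{2\pi^2}\int|\Phi|^4\le\frac1{32\pi^2}\int s^2 .$$

### The energy identity

Let $V$ be the space of real $W^{1,2}$ one-forms that are coclosed for $g_0$. Set
$$\mathcal X=V\oplus W^{1,2}(S^+),\qquad\mathcal Y=L^2(S^-)\oplus L^2(\Lambda^+).$$
Using the metric $g_t$, define
$$G_t:\mathcal X\to\mathcal Y,\qquad G_t(a,\Phi)=\big(D_a\Phi,\ d^+a+q(\Phi)\big).$$
This map is smooth in $(t,a,\Phi)$ and commutes with multiplication of spinors by unit complex numbers.

Add $\|d^+a+q(\Phi)\|^2$ to (3). The cross terms cancel, leaving
$$\boxed{\ \|G_t(a,\Phi)\|^2=\|\nabla_a\Phi\|^2+\|d^+a\|^2+\tfrac12\int|\Phi|^4+\int\langle R\Phi,\Phi\rangle\ } \tag{5}$$
where $R=\frac s4-\frac i2\rho(\theta)$ is a smooth Hermitian endomorphism of $S^+$.

## 4. Index and compactness

Since $b_1=0$, Hodge theory gives $\|a\|_{W^{1,2}}\le C\|da\|$ on $V$. By (2), $\|da\|^2=2\|d^+a\|^2$. Thus $d^+:V\to L^2(\Lambda^+)$ is injective with closed range. Every one-form differs from a coclosed one by an exact form, so the cokernel is the space of self-dual harmonic forms, of dimension $b^+$.

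Together with (5), these bounds give
$$\|a\|_{W^{1,2}}+\|\nabla_a\Phi\|+\|\Phi\|_{L^4}^2\le C\big(\|G_t(a,\Phi)\|+\|\Phi\|\big). \tag{6}$$
Also $\|\nabla\Phi\|\le\|\nabla_a\Phi\|+\|a\|_{L^4}\|\Phi\|_{L^4}$. Hence a sequence in $\mathcal X$ is bounded if the right side of (6) is bounded, and tends to zero if that side tends to zero.

**Lemma 1.**

*(a) The derivative of $G_t$ at every point is Fredholm of real index $1$.*

*(b) If $x_j\in\mathcal X$ is bounded and $G_{t_j}(x_j)$ converges, then $x_j$ has a convergent subsequence.*

**Proof.** Write $G_t(x)=Lx+B(x,x)$, where $L(a,\Phi)=(D\Phi,d^+a)$ and $B$ is a pointwise symmetric real-bilinear map. For fixed $x$, the operator $B(x,\cdot):W^{1,2}\to L^2$ is compact. For smooth $x$ this is Rellich's theorem. The general case follows by approximation, since the operator norm is at most $C\|x\|_{L^4}$.

(a) The derivative $L+2B(x,\cdot)$ is a compact perturbation of $L$, whose index is $2(1+p_g)-b^+=1$.

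(b) Pass to a subsequence with $t_j\to t$ and $x_j\rightharpoonup x$ weakly. Then $G_t(x_j)$ converges too. Put $z_j=x_j-x$. Since $B(x,\cdot)$ is compact,
$$G_t(z_j)=G_t(x_j)-G_t(x)-2B(x,z_j)$$
converges in $L^2$. By Rellich's theorem $z_j\to0$ in $L^2$, so $Lz_j+B(z_j,z_j)\to0$ as distributions. Therefore $G_t(z_j)\to0$ in $L^2$. Applying (6) to $z_j$ gives $z_j\to0$ in $\mathcal X$. ∎

## 5. The model solution

**Lemma 2.** *The solutions of $G_0(a,\Phi)=(0,q(u))$ form the single circle $\{(0,\lambda u):|\lambda|=1\}$. The derivative of $G_0$ is onto at each of them.*

**Proof.** Write $\Phi=\alpha u+\beta$ with $\beta\perp u$ pointwise. We make three observations.

* Since $u$ is parallel, the pointwise Lichnerowicz formula $D^*D=\nabla^*\nabla+R$ gives $Ru=0$. As $\operatorname{tr}R=s/2$, we get $\langle R\Phi,\Phi\rangle=\frac s2|\beta|^2$.
* The endomorphism $i\rho(q(u))$ has eigenvalues $\pm1$, and $\langle i\rho(q(u))u,u\rangle=1$. So it is $+1$ on $u$ and $-1$ on $u^\perp$. Hence $2\langle q(\Phi),q(u)\rangle=|\Phi|^2-2|\beta|^2$.
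* Since $q(u)$ is parallel, $\int\langle d^+a,q(u)\rangle=0$.

Expanding the square and using (5) and $|q(u)|^2=\frac12$, we obtain
$$\|G_0(a,\Phi)-(0,q(u))\|^2=\|\nabla_a\Phi\|^2+\|d^+a\|^2+\int\Big(\tfrac12(|\Phi|^2-1)^2+\big(2+\tfrac s2\big)|\beta|^2\Big). \tag{7}$$
By our scaling, $2+\frac s2\ge1$. So the right side vanishes exactly when $a=0$, $\beta=0$, and $\alpha$ is a constant of modulus one.

Now substitute $(\varepsilon a,\,u+\varepsilon\Phi)$ into (7), divide by $\varepsilon^2$, and let $\varepsilon\to0$. This gives
$$\|(dG_0)_{(0,u)}(a,\Phi)\|^2=\|\nabla\Phi-ia\otimes u\|^2+\|d^+a\|^2+\int\Big(2(\operatorname{Re}\alpha)^2+\big(2+\tfrac s2\big)|\beta|^2\Big).$$
The kernel is therefore the real line spanned by $(0,iu)$. Since the index is $1$, the derivative is onto. By equivariance, it is onto along the whole circle. ∎

## 6. Existence of a solution

Suppose that (4) has no solution for $g$. We will construct a compact one-manifold with exactly one boundary point.

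**The homotopy.** Put $\eta_t=(1-t)q(u)-\frac t2\theta^+$, where $\theta^+$ is taken with respect to $g$. Let $\mathcal P$ be the separable Hilbert space of pairs $p=(T,\zeta)$, where $T:L^2(S^+)\to L^2(S^-)$ is a complex-linear Hilbert–Schmidt operator and $\zeta\in L^2(\Lambda^+)$. Define
$$F_p(t,a,\Phi)=G_t(a,\Phi)-(0,\eta_t)-t(1-t)(T\Phi,\zeta),$$
and let $Z_p\subset[0,1]\times\mathcal X$ be its zero set. The circle acts on $Z_p$ by multiplying $\Phi$.

At $t=0$, the set $Z_p$ is the circle of Lemma 2. At $t=1$ the equation is (4), so there are no zeros.

**The set $Z_p$ is compact for every $p$.** On $Z_p$ we have $\|G_t(a,\Phi)\|\le C(1+\|\Phi\|)$, with $C$ depending on $p$. By Hölder's inequality and (6),
$$\|\Phi\|^2\le C\|\Phi\|_{L^4}^2\le C'(1+\|\Phi\|).$$
So $\|\Phi\|$ is bounded, and (6) shows that $Z_p$ is bounded. By Rellich's theorem, any sequence in $Z_p$ has a subsequence along which $t$ converges and $\Phi$ converges in $L^2$. The equation $F_p=0$ then shows that $G_t(a,\Phi)$ converges, and Lemma 1(b) applies.

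**For generic $p$, the action is free.** Here "generic" means outside a meagre set. A zero with $\Phi\equiv0$ must have $0<t<1$. In that case $\zeta$ lies in the image of the map
$$(0,1)\times V\to L^2(\Lambda^+),\qquad(t,a)\mapsto\frac{d^+a-\eta_t}{t(1-t)} .$$
This map is Fredholm of index $1-b^+<0$. Every point is therefore critical, and the image is meagre by Sard–Smale. So for generic $p$ no zero has $\Phi\equiv0$.

**For generic $p$, the set $Z_p$ is a surface.** Consider the region $U$ where $0<t<1$ and $\Phi\not\equiv0$. There the derivative of $F$ with respect to $p$ is onto, since $T\Phi$ and $\zeta$ can be prescribed arbitrarily. So the zeros of $F$ in $U\times\mathcal P$ form a Hilbert manifold.

The derivative of its projection to $\mathcal P$ has kernel and cokernel isomorphic to those of $dF_p$. The operator $dF_p$ is Fredholm of index $2$ by Lemma 1(a), because $T$ is compact and $t$ adds one variable. By Sard–Smale, for generic $p$ the derivative $dF_p$ is onto at every zero in $U$. At $t=0$, the derivative in the $\mathcal X$ directions is already onto by Lemma 2.

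**Conclusion.** By Baire's theorem we can choose $p$ generic in both senses. By the implicit function theorem, $Z_p$ is then a compact smooth surface whose boundary is the circle at $t=0$. The circle group acts smoothly and freely on $Z_p$, and this boundary is a single orbit. Hence $Z_p/S^1$ is a compact one-manifold with exactly one boundary point, which is impossible.

So (4) has a solution. By §3 this proves the Proposition, and with it the Theorem. ∎

## References

[Be] A. Besse, *Einstein Manifolds*, Springer, 1987.

[BF] S. Bauer and M. Furuta, A stable cohomotopy refinement of Seiberg–Witten invariants: I, *Invent. Math.* 155 (2004), 1–19.

[BPV] W. Barth, C. Peters and A. Van de Ven, *Compact Complex Surfaces*, Springer, 1984.

[D] S. K. Donaldson, The Seiberg–Witten equations and 4-manifold topology, *Bull. Amer. Math. Soc.* 33 (1996), 45–70.

[FM] R. Friedman and J. Morgan, Algebraic surfaces and Seiberg–Witten invariants, *J. Algebraic Geom.* 6 (1997), 445–479.

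[G] P. Ghosh, Gauge theory and symplectic structures, arXiv:2609.02699.

[HT] M. Hutchings and C. H. Taubes, *An introduction to the Seiberg–Witten equations on symplectic manifolds*, lecture notes, 1997.

[K] D. Kotschick, Einstein metrics and smooth structures, *Geom. Topol.* 2 (1998), 1–10.

[KM] P. Kronheimer and T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge Univ. Press, 2007.

[L1] C. LeBrun, Polarized 4-manifolds, extremal Kähler metrics, and Seiberg–Witten theory, *Math. Res. Lett.* 2 (1995), 653–662.

[L2] C. LeBrun, Four-manifolds without Einstein metrics, *Math. Res. Lett.* 3 (1996), 133–147.

[L3] C. LeBrun, Ricci curvature, minimal volumes, and Seiberg–Witten theory, *Invent. Math.* 145 (2001), 279–316.

[L4] C. LeBrun, Four-manifolds, curvature bounds, and convex geometry, arXiv:math/0611450.

[L5] C. LeBrun, An overview of Einstein 4-manifolds, arXiv:2609.03033.

[LM] H. B. Lawson and M.-L. Michelsohn, *Spin Geometry*, Princeton Univ. Press, 1989.

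[M] J. Morgan, *The Seiberg–Witten Equations and Applications to the Topology of Smooth Four-Manifolds*, Princeton Univ. Press, 1996.

[N] L. Nicolaescu, *Notes on Seiberg–Witten Theory*, Amer. Math. Soc., 2000.

[S] S. Smale, An infinite dimensional version of Sard's theorem, *Amer. J. Math.* 87 (1965), 861–866.

[T] C. H. Taubes, The Seiberg–Witten invariants and symplectic forms, *Math. Res. Lett.* 1 (1994), 809–822.

[W] E. Witten, Monopoles and four-manifolds, *Math. Res. Lett.* 1 (1994), 769–796.
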